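\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\le{\leqslant} \def\ge{\geqslant}
\def\d{{\,{\rm d}}}
\def\bQ{\mathbb Q} \def\bR{\mathbb R} \def\bZ{\mathbb Z} \def\bE{\mathbb E}
\def\ba{\mathbf a} \def\bb{\mathbf b} \def\bc{\mathbf c} \def\bg{\mathbf g}
\def\bh{\mathbf h} \def\bp{\mathbf p} \def\bx{\mathbf x} \def\by{\mathbf y}
\def\balp{\boldsymbol\alpha}
\def\fG{\mathfrak G} \def\fM{\mathfrak M} \def\fN{\mathfrak N}
\def\fP{\mathfrak P} \def\fS{\mathfrak S} \def\fm{\mathfrak m} \def\fp{\mathfrak p}
\def\cA{\mathcal A} \def\cI{\mathcal I} \def\cN{\mathcal N}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Thin families with large coefficients]{Thin families of diagonal forms with large coefficients}
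\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D72, 11E76, 11P55}
\keywords{Hardy--Littlewood method, diagonal forms, Loomis--Whitney inequality}

\begin{abstract}
We count zeros of height at most $B$ in one-parameter families of diagonal forms of degree $k$. Chow obtained an asymptotic formula for coefficients of size up to $B^{1/3-\eps}$. We reach coefficients of size $o(B^k)$, which is best possible, with no more variables, and with fewer when $k \ge 4$. We also find the exact range for each family in general position in sufficiently many variables.
\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

When a form moves in a family, one wants to know how large its coefficients can become before the Hardy--Littlewood prediction for its zeros in a box breaks down. Br\"udern and Dietmann \cite{BD} allow very large coefficients, but their conclusions concern almost all members of the full family of diagonal forms. Chow \cite{Chow} treated every member of a one-parameter family, at the price of keeping the coefficients below the cube root of the box length. We show that, for forms of degree $k$, the true limit is the $k$th power of the box length.

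Fix integers $k \ge 3$ and $d \ge 1$. Throughout, $h_1, \ldots, h_s \in \bZ[z]$ have degree $d$, have no integer roots, and are pairwise coprime in $\bQ[z]$. If $k$ is even then both signs are to occur among their leading coefficients. For $B \ge 1$ and a positive integer $t$, let $N(B,t)$ count the integer vectors $\bx \in [-B,B]^s$ with
\begin{equation} \label{start}
h_1(t) x_1^k + \ldots + h_s(t) x_s^k = 0,
\end{equation}
and put $\cN(B,t) = N(B,t) t^d B^{k-s}$. Write
\[
S(q,b) = \sum_{x=1}^q e(bx^k/q), \qquad v(\xi) = \int_{-1}^1 e(\xi y^k) \d y,
\]
and attach to a coefficient vector $\ba$ the quantities
\[
\fG(\ba,q) = q^{-s} \sum_{\substack{b=1 \\ (b,q)=1}}^q \prod_{i=1}^s S(q,ba_i), \quad
\fG(\ba) = \sum_{q=1}^\infty \fG(\ba,q), \quad
I(\ba) = \int_\bR \prod_{i=1}^s v(a_i \xi) \d \xi.
\]
Let $\fG(t) = \fG(\bh(t))$, and let $C > 0$ be the value of $I$ at the vector of leading coefficients. The problem is to decide for which $\delta > 0$ there exists $\eta > 0$ such that
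\begin{equation} \label{AF}
\cN(B,t) = C \fG(t) + O(B^{-\eta} + 1/t) \qquad (1 \le t \le B^\delta).
\end{equation}
Chow \cite[Theorem 1.1 and (2.1)]{Chow} proved this for $d\delta < 2^{1-k}$ when $s \ge 2^k+1$, and for $d \delta < 1/3$ when $s \ge 2k^2-2$.

Put $w_j = \min(2^j, j(j+1))$ and
\[
u = u(k) = k^2 - \max_{1 \le j \le k} \frac{kj - w_j}{k+1-j}.
\]
This is the exponent behind the known asymptotic formula in Waring's problem. We have $u(3) = 8$, $u(4) = 14$, $u(5) = 68/3$ and $u(k) = k^2 - k + O(\sqrt k)$. Moreover $k^2-k \le u(k) \le k^2-2$ for $k \ge 4$.

\begin{thm} \label{main}
Let $m$ be an integer with $1 \le m < s$, and suppose that $s > (1+1/m)u$. Then
\[
\cN(B,t) = C\fG(t) + O\big( (t^{dm}/B^k)^\eta + 1/t \big) \qquad (t^{dm} \le B^k)
\]
for some $\eta > 0$. In particular, \eqref{AF} holds whenever $d \delta < k/m$. If $k=3$ then the last assertion is also true for $s = 8(1+1/m)$.
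\end{thm}

The choices $m = 2^k$ and $m=1$ improve the two parts of Chow's theorem, for every $k$. With $m=1$ we obtain the range $d\delta < k$ in $2k^2 - 2k + O(\sqrt k)$ variables, and in any case for $s \ge 2k^2-2$. For bounded $d\delta$ we need only $k^2 + O(k)$ variables. The table shows some of the upper limits for $d\delta$.
\[
\begin{array}{c|ccccccc}
(k,s) & (3,9) & (3,16) & (4,17) & (4,29) & (5,33) & (5,48) & (10,110) \\ \hline
\text{Chow} & 1/4 & 1/3 & 1/8 & 1/8 & 1/16 & 1/3 & \text{none} \\
\text{Theorem \ref{main}} & 3/8 & 3 & 4/5 & 4 & 5/3 & 5 & 5/4
\end{array}
\]

The range $d\delta < k$ cannot be extended for all families, however large $s$ may be, but individual families can do better. Let $P_n$ be the space of polynomials in $\bQ[z]$ of degree less than $n$. Let $r$ be the dimension of the span of the $h_i$, and let $\mu$ be the least positive integer $n$ for which
\[
h_1 P_n + \ldots + h_s P_n = P_{n+d}.
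\]
Coprimality ensures that $r \ge 2$ and $\mu \le d$.

\begin{thm} \label{threshold}
Suppose that any $r$ of the $h_i$ are linearly independent, and that $s > ru$. Then
\begin{equation} \label{ThresholdEq}
\cN(B,t) = C\fG(t) + O\big( (t^\mu/B^k)^\eta + 1/t \big) \qquad (t^\mu \le B^k)
\end{equation}
for some $\eta > 0$. The formula \eqref{AF} is true for $\delta < k/\mu$ and false for $\delta > k/\mu$.
\end{thm}

If $r=2$ then the independence hypothesis is automatic and $\mu = d$, so the case $m=1$ of Theorem \ref{main} is sharp. For almost all tuples $\bh$ with $s > d$ we have $r = d+1$ and $\mu = 1$, so that coefficients of size $o(B^{dk})$ are allowed once $s > (d+1)u$. For typical families one can also exchange range for variables in finer steps.

\begin{thm} \label{generic}
Let $n$ be a positive integer, and let $s \ge (1+d/n)(\lfloor u \rfloor + 1)$. If the coefficients of $h_1, \ldots, h_s$ lie outside a certain proper Zariski closed set, then \eqref{AF} holds whenever $\delta < k/n$.
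\end{thm}

The exceptional set is given by an explicit rank condition in \S \ref{larger}. The average formula \cite[Theorem 1.2]{Chow} extends to the same ranges. Put
\[
\fG = \sum_{q=1}^\infty q^{-1} \sum_{t=1}^q \fG(\bh(t),q).
\]

\begin{thm} \label{average}
Whenever one of the preceding theorems asserts \eqref{AF}, there exists $\eta > 0$ such that
\[
T^{-1} \sum_{t \le T} \cN(B,t) = C \fG + O(T^{-\eta}) \qquad (1 \le T \le B^\delta).
\]
\end{thm}

We have $\fG(t) \gg 1$, and hence $\fG > 0$, if $s \ge k^2+2$ (Lemma \ref{positive}). With fewer variables there may be local obstructions. For a lower bound, a number of variables linear in $k$ is enough. The next result, unlike the others, depends on a recent preprint of Davidson \cite{Davidson}.

\begin{thm} \label{linear}
Let $k \ge 21$ and $s \ge 14k$.
\begin{enumerate}
\item[(i)] There exists $c > 0$ such that $\cN(B,t) \ge c \fG(t) + o(1)$ as $t$ and $B^k/t^d$ both tend to infinity.
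\item[(ii)] Let $a_1, \ldots, a_s$ be pairwise coprime integers with $|a_i| \asymp A$, not all of one sign if $k$ is even. Then $a_1x_1^k + \ldots + a_sx_s^k$ has an integer zero with $0 < |\bx| \ll A^{1/k}$.
\end{enumerate}
\end{thm}

We turn to earlier work. We know of no improvement of Chow's range in the literature. The resolution of the main conjecture in Vinogradov's mean value theorem \cite{BDG, Woo2019}, together with \cite{Bou, Woo2012}, supplies the exponent $u$, and can be inserted into his argument to reduce $s$. That argument, however, separates the $s$ exponential sums by H\"older's inequality, and must then recover the factor $t^{-d}$ from a surplus in a minor arc estimate. With $O(k^2)$ variables the known surplus is only $B^{O(1)}$. We instead obtain the factor $t^{-d}$ from the coprimality of the coefficients, through the inequality of Loomis and Whitney \cite{LW} and the discrete Brascamp--Lieb inequality of Bennett, Carbery, Christ and Tao \cite{BCCT}. The method involves summing over the fibres of multiplication maps on $\bR/\bZ$. Such fibres also appear, in a different way, in Chow and Dietmann's linear bound for Waring's problem \cite{CD}, on which \cite{Davidson} builds.

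The exponent $3/8$ for nine cubes matches Br\"udern's bound $A^{8/3+\eps}$ for the least zero \cite{Bru}, where $A$ bounds the coefficients. Schmidt \cite{Sch} obtained the bound $A^{1/k+\eps}$ when the number of coefficients of each sign is large in terms of $k$ and $\eps$. Neither author assumes that the coefficients are coprime or of comparable size. The exponent in Theorem \ref{linear}(ii) is sharp for even $k$. Indeed, take $a_i = (-1)^i M + p_i$, where $p_1, \ldots, p_s$ are fixed distinct primes and $M$ is a large multiple of all $p_i \pm p_j$ with $i \ne j$. These are pairwise coprime, and at any zero $M$ divides $\sum p_i x_i^k$.

We do not reach the conjectural number of variables for the asymptotic formula. Applied to $h_i = b_i z^d + c_i$, the case $m=1$ of Theorem \ref{main} bounds the number of common zeros of $\sum b_i x_i^k$ and $\sum c_i x_i^k$ by $O(B^{s-2k})$. Known results of this strength need $(2+o(1))k^2$ variables \cite{RY}, so a substantial reduction would be new for pairs of equations too. If the conjectured estimate \eqref{Hua} below were available with $2k$ in place of $u$, then our proof would give the range $d\delta<k$ for all $s > 4k$.

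The basic inequality is proved in \S \ref{MV}. In \S \ref{CM} we deduce Theorem \ref{main}, in a form which does not require the coefficients to be polynomial values. In \S \ref{larger} we use the polynomial structure to prove \eqref{ThresholdEq} and Theorem \ref{generic}. Theorem \ref{average} is proved in \S \ref{SS}, the rest of Theorem \ref{threshold} in \S \ref{beyond}, and Theorem \ref{linear} in \S \ref{fewer}.

Statements involving $\eps$ hold for every $\eps > 0$, whereas $\eta$ stands for some positive constant, not always the same one. Implied constants and $\eta$ may depend on the fixed data, such as $k, s, \bh, \delta$ and the exponents of moments, but never on $B$, $t$ or $A$. We write $e(y) = e^{2\pi i y}$ and $|\bx| = \max |x_i|$, and $\| y \|$ is the distance from $y$ to $\bZ$. The hypotheses of each theorem imply that $s \ge 2k+2$, which we assume from \S \ref{CM} onwards.

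\section{Mean values with large coefficients}
\label{MV}

Put $X = B^k$ and
\[
f(\beta) = \sum_{|x| \le B} e(\beta x^k).
\]
The letter $F$ denotes a bounded measurable function of period $1$. Divide $\bR$ into the half-open \emph{cells} with endpoints in $\lceil X \rceil^{-1} \bZ$, and for $w \ge 1$ define
\[
[F]_w = \Big( \sum_{J} \sup_J |F|^w \Big)^{1/w},
\]
where $J$ runs over the cells in $[0,1)$. Plainly
\begin{equation} \label{cells}
\int_0^1 |F|^w \le X^{-1} [F]_w^w, \qquad \sum_{b=1}^q |F(\beta + b/q)|^w \ll [F]_w^w \quad (q \ll X).
\end{equation}
In the other direction, a trigonometric polynomial $g$ of degree at most $X$ satisfies
\begin{equation} \label{MZ}
[g]_w^w \ll X \int_0^1 |g|^w.
\end{equation}
To see this, sum the bound $\sup_J |g|^w \le \lceil X \rceil \int_J |g|^w + w \int_J |g|^{w-1}|g'|$ over $J$, and apply H\"older's inequality and Bernstein's inequality $\|g'\|_{L^w} \le 2\pi X \|g\|_{L^w}$.

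Let $\fN(Q)$ be the set of real $\beta$ such that $\|q\beta\| \le Q/X$ for some positive integer $q \le Q$. Let $f_Q$ equal $0$ on $\fN(Q)$ and $f$ elsewhere. Our first lemma collects known estimates; its first part is the interpolation of Wooley \cite{Woo2012} and Bourgain \cite{Bou}.

\begin{lemma} \label{moments}
We have
\begin{equation} \label{Hua}
\int_0^1 |f|^u \ll B^{u-k+\eps}.
\end{equation}
If $w > u$ and $1 \le Q \le B$ then $[f]_w \ll B$ and $[f_Q]_w \ll BQ^{-\eta}$.
\end{lemma}

\begin{proof}
Let $\fP$ be the image of $\fN(B/(2k))$ in $\bR/\bZ$, and let $\fp$ be its complement. Weyl's inequality \cite[Lemma 2.4]{Vau} gives
\begin{equation} \label{Weyl}
f(\beta) \ll B^{1-2^{1-k}+\eps} \qquad (\beta \in \fp).
\end{equation}
If $\beta \in \fP$, and $b/q$ is the associated reduced fraction, then \cite[Theorems 4.1, 4.2 and 7.3]{Vau} give
\begin{equation} \label{pointwise}
f(\beta) \ll B (q + X|q\beta - b|)^{-1/k}.
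\end{equation}
On integrating, we obtain
\begin{equation} \label{majormoment}
\int_\fP |f|^w \ll B^{w-k} \qquad (w > 2k).
\end{equation}
Further,
\[
\int_0^1 |f|^{w_j} \ll B^{w_j - j + \eps} \quad (1 \le j \le k), \qquad \int_\fp |f|^{k(k+1)} \ll B^{k^2-1+\eps}.
\]
The first bound is Hua's lemma \cite[Lemma 2.5]{Vau} or \cite[Theorem 10]{Bou}; see also \cite[\S 14]{Woo2019}. The second is \cite[Theorem 2.1]{Woo2012} combined with \cite{BDG}. Interpolating between them by H\"older's inequality, with weight $1/(k+1-j)$ on the first and the best choice of $j$, gives $\int_\fp |f|^u \ll B^{u-k+\eps}$. With \eqref{majormoment}, this proves \eqref{Hua}.

For every $w > u$, the bounds \eqref{Hua}, \eqref{Weyl} and \eqref{majormoment} give $\int_0^1 |f|^w \ll B^{w-k}$, so $[f]_w \ll B$ by \eqref{MZ}. Finally $\sup |f_Q| \ll BQ^{-\eta}$ by \eqref{Weyl} and \eqref{pointwise}, and for $u < w' < w$ we have $[f_Q]_w^w \le (\sup |f_Q|)^{w-w'} [f]_{w'}^{w'}$.
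\end{proof}

Now fix $\lambda \ge 1$, let $A \ge 1$, and consider integers $a_1, \ldots, a_s$ with
\begin{equation} \label{coeffs}
A/\lambda \le |a_i| \le \lambda A, \qquad (a_i,a_j) \le \lambda \quad (i \ne j).
\end{equation}
These conditions hold for $\ba = \bh(t)$ and $A = t^d$, with $\lambda$ depending only on $\bh$, since $(h_i(t),h_j(t))$ divides the resultant of $h_i$ and $h_j$. The inequality on which everything rests is
\begin{equation} \label{transfer}
\int_0^1 \prod_{i=1}^s |F_i(a_i \alpha)| \d \alpha \ll (AX)^{-1} \prod_{i=1}^s [F_i]_w.
\end{equation}

\begin{lemma} \label{LWlemma}
Assume \eqref{coeffs}. Let $m$ be an integer with $1 \le m < s$ and $A^m \le X$, and put $w = sm/(m+1)$. Let $\Psi(F)$ be the supremum of $\sum_{b=1}^q |F(\beta+b/q)|^w$ over $\beta \in \bR$ and $q \le (\lambda A)^m$. Then
\begin{equation} \label{refined}
\int_0^1 \prod_{i=1}^s |F_i(a_i \alpha)| \d \alpha \ll A^{-1} \prod_{i=1}^s \Big( \Psi(F_i)^{1/m} \int_0^1 |F_i|^w \Big)^{1/s}.
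\end{equation}
In particular, \eqref{transfer} holds.
\end{lemma}

\begin{proof}
The Loomis--Whitney inequality states that if $G_0, \ldots, G_m$ are nonnegative functions on a product of $m+1$ finite probability spaces, and $G_i$ does not depend on the $i$th coordinate, then $\bE \prod_i G_i \le \prod_i (\bE G_i^m)^{1/m}$.

Let $\cI$ be a set of $m+1$ indices, and consider
\[
Y_\cI = \int_0^1 \prod_{i \in \cI} |F_i(a_i\alpha)|^{s/(m+1)} \d\alpha.
\]
Replace $\alpha$ by $\alpha + \sum_{j \in \cI} b_j/a_j$, and average over all $b_j$ modulo $a_j$. The $i$th factor does not depend on $b_i$. The shift is uniformly distributed on $L^{-1}\bZ/\bZ$, where $L$ is the least common multiple of the $a_j$ with $j \in \cI$. Its multiple by $a_i$ is therefore uniformly distributed on $q_i^{-1}\bZ/\bZ$, where $q_i = L/|a_i|$. Hence
\[
Y_\cI \le \int_0^1 \prod_{i \in \cI} \Phi_i(a_i\alpha)^{1/m} \d\alpha, \qquad \text{where } \Phi_i(\beta) = q_i^{-1} \sum_{b=1}^{q_i} |F_i(\beta + b/q_i)|^w.
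\]
By \eqref{coeffs} we have $A^m \ll q_i \le (\lambda A)^m$, so $\sup \Phi_i \ll A^{-m} \Psi(F_i)$. Also $\int_0^1 \Phi_i = \int_0^1 |F_i|^w$. H\"older's inequality and periodicity now give
\[
Y_\cI \le \prod_{i \in \cI} \Big( \int_0^1 \Phi_i^{1+1/m} \Big)^{1/(m+1)} \ll A^{-1} \prod_{i \in \cI} \Big( \Psi(F_i)^{1/m} \int_0^1 |F_i|^w \Big)^{1/(m+1)}.
\]
Let $\cI$ run over the $s$ translates of $\{1, \ldots, m+1\}$ modulo $s$. Each index occurs $m+1$ times, so by H\"older's inequality the left side of \eqref{refined} is at most $\prod_\cI Y_\cI^{1/s}$. This proves \eqref{refined}, and \eqref{transfer} follows from \eqref{cells}.
\end{proof}

\section{The circle method}
\label{CM}

Let $N_\ba(B)$ count the integer zeros of $a_1x_1^k + \ldots + a_sx_s^k$ in $[-B,B]^s$, so that
\[
N_\ba(B) = \int_0^1 f(a_1\alpha) \cdots f(a_s\alpha) \d\alpha.
\]

\begin{thm} \label{general}
Assume \eqref{coeffs}. Let $m$ be an integer with $1 \le m < s$, $s > (1+1/m)u$ and $A^m \le B^k$. Then
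\begin{equation} \label{GeneralEq}
N_\ba(B) = B^{s-k} \big( \fG(\ba) I(\ba) + O(A^{-1} Z^{-\eta}) \big),
\end{equation}
where $Z = B^k/A^m$. The same is true if $k=3$, $s = 8(1+1/m)$, $1 \le m < s$ and $A^m \le B^{3-\tau}$ for a fixed $\tau > 0$.
\end{thm}

For the moment let $Z$ be any parameter in $[1,X]$, and put
\[
R = Z^{1/(10k)}, \qquad Q = R^{1/(s+1)}.
\]
Let $\fM \subseteq \bR/\bZ$ be the union of the arcs $\|\alpha - b/q\| \le R/(AX)$ with $1 \le b \le q \le R$ and $(b,q)=1$, and let $\fm$ be its complement. As $R \le B^{1/10}$, the arcs are disjoint when $Z$ is large.

\begin{lemma} \label{major}
Assume \eqref{coeffs}. Then $\fG(\ba) \ll 1$ and $I(\ba) \ll A^{-1}$. If $Z$ is large then
\[
\int_\fM f(a_1\alpha) \cdots f(a_s\alpha) \d\alpha = B^{s-k} \big( \fG(\ba) I(\ba) + O(A^{-1}Z^{-\eta}) \big).
\]
\end{lemma}

\begin{proof}
As in \cite[Lemma 2.2]{Chow}, we have $\prod_i (q,a_i) \le q \prod_{i<j} (a_i,a_j) \ll q$. For $(b,q)=1$ we have $q^{-1}S(q,ba_i) \ll (q/(q,a_i))^{-1/k}$ by \cite[Theorem 4.2]{Vau}. Thus
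\begin{equation} \label{terms}
\fG(\ba,q) \ll q^{1+(1-s)/k} \le q^{-1-1/k}.
\end{equation}
Moreover $\prod_i v(a_i\xi) \ll (1+A|\xi|)^{-s/k}$. The first two assertions follow.

If $\alpha = b/q + \xi/X$ with $q \le R$ and $|\xi| \le R/A$, then partial summation in residue classes modulo $q$ gives
\[
f(a_i\alpha) = B q^{-1} S(q,ba_i) v(a_i\xi) + O(R^2).
\]
Since $\fM$ has measure $O(R^3/(AX))$, the integral over $\fM$ is
\[
B^{s-k} \sum_{q \le R} \fG(\ba,q) \int_{-R/A}^{R/A} \prod_{i=1}^s v(a_i\xi) \d\xi + O(A^{-1}B^{s-k-1}R^5).
\]
Completing the sum and the integral costs $O(A^{-1}B^{s-k}R^{-1/k})$.
\end{proof}

\begin{lemma} \label{detect}
Assume \eqref{coeffs}, and let $Z$ be large with $Z \le X/A$. If $a_1\alpha$ and $a_2\alpha$ lie in $\fN(Q)$ then $\alpha \in \fM$.
\end{lemma}

\begin{proof}
Choose positive integers $q_i \le Q$ and integers $b_i$ with $|q_ia_i\alpha - b_i| \le Q/X$ for $i=1,2$. Then
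\[
|q_2a_2b_1 - q_1a_1b_2| \le 2\lambda AQ^2/X < 1,
\]
so $b_1/(q_1a_1) = b_2/(q_2a_2)$. In lowest terms this fraction has denominator dividing $(q_1a_1,q_2a_2) \le \lambda Q^2 \le R$, and it lies within $\lambda Q/(AX)$ of $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Take $Z = X/A^m$ and $w = sm/(m+1)$, and suppose first that $w > u$. Lemmas \ref{moments} and \ref{LWlemma} give $N_\ba(B) \ll A^{-1}B^{s-k}$, which settles the case of bounded $Z$. If $Z$ is large and $\alpha \in \fm$, then $a_j\alpha \notin \fN(Q)$ for some $j$, by Lemma \ref{detect}. Hence \eqref{transfer} and Lemma \ref{moments} give
\begin{equation} \label{minor}
\int_\fm \prod_{i=1}^s |f(a_i\alpha)| \d\alpha \le \sum_{j=1}^s \int_0^1 |f_Q(a_j\alpha)| \prod_{i \ne j} |f(a_i\alpha)| \d\alpha \ll A^{-1}B^{s-k}Z^{-\eta}.
\end{equation}
Lemma \ref{major} now yields \eqref{GeneralEq}.

It remains to justify the last step of \eqref{minor} when $k=3$, $w=8$ and $Z \ge B^\tau$. Here we use \eqref{refined}. By \eqref{cells}, \eqref{MZ} and \eqref{Hua}, any $F$ with $|F| \le |f|$ satisfies
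\[
\Psi(F) \ll B^{8+\eps}, \qquad \int_0^1 |F|^8 \ll B^{5+\eps}.
\]
These make the right side of \eqref{refined} $O(A^{-1}B^{s-3+\eps})$. It therefore suffices to split $f_Q$ into its restrictions to $\fP$ and $\fp$, and for each part to save a power of $B$ in one of these two bounds. On $\fP$, the estimates \eqref{pointwise} and \eqref{majormoment} give
\[
\int_\fP |f_Q|^8 \ll BQ^{-1/3} \int_\fP |f|^7 \ll B^5Q^{-1/3}.
\]
For $\fp$, let $\varrho(n)$ count solutions to $x_1^3+x_2^3-x_3^3-x_4^3 = n$ with $1 \le x_i \le B$. Hua's lemma gives $\varrho(0) \ll B^{2+\eps}$. Parsell \cite[Lemma 2.1]{Par}, following Hooley, showed that $\varrho(n) \ll B^{11/6+\eps}$ uniformly for $n \ne 0$. By \eqref{Weyl} and orthogonality, if $q \ll B^{3-\tau}$ then
\[
\sum_{\substack{1 \le b \le q \\ \beta+b/q \in \fp}} |f(\beta+b/q)|^8 \ll B^{3+\eps} q \sum_{q \mid n} \varrho(n) \ll B^{8+2\eps} (B^{-\tau} + B^{-1/6}),
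\]
as required.
\end{proof}

To deduce Theorem \ref{main}, take $\ba = \bh(t)$ and $A = t^d$. Integration by parts shows that $\xi v'(\xi) \ll 1$. As $s-1 > k$, it follows that $I$ has bounded partial derivatives wherever all of its arguments have absolute value $\asymp 1$. Thus
\begin{equation} \label{integral}
t^d I(\bh(t)) = I(t^{-d}\bh(t)) = C + O(1/t),
\end{equation}
which is the conclusion of \cite[Lemma 2.3]{Chow}. Theorem \ref{main} follows.

\section{Larger coefficients}
\label{larger}

Let $n$ be a positive integer and let $w \ge 1$ be real. We consider the condition
\begin{equation} \label{rank}
\sum_{i=1}^s \dim \big( (h_iP_n + U)/U \big) \ge w \dim (P_{n+d}/U) \quad \text{for all subspaces } U \subseteq P_{n+d}.
\end{equation}
The case $U = 0$ shows that it forces $w \le s$.

\begin{lemma} \label{BLlemma}
If \eqref{rank} holds and $t^n \le X$, then \eqref{transfer} holds with $\ba = \bh(t)$ and $A = t^d$.
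\end{lemma}

\begin{proof}
We use the following case of \cite[Theorem 2.4]{BCCT}; see also \cite{CDKSY}. If homomorphisms $\phi_i : \bZ^{n+d} \to \bZ^n$ satisfy $\sum_i \rank \phi_i(H) \ge w \rank H$ for every subgroup $H$, then
\begin{equation} \label{BL}
\sum_{\bb \in \bZ^{n+d}} \prod_{i=1}^s G_i(\phi_i \bb) \ll \prod_{i=1}^s \Big( \sum_{\by \in \bZ^n} G_i(\by)^w \Big)^{1/w}
\end{equation}
for all nonnegative functions $G_i$. Write $h_i = \sum_l h_{i,l} z^l$, index coordinates from $0$, and define
\[
(\phi_i \bb)_j = \sum_{l=0}^d h_{i,l} b_{j+l} \qquad (0 \le j < n).
\]
Regard $\bb$ as the linear functional $z^j \mapsto b_j$ on $P_{n+d}$. Then $\phi_i$ is dual to multiplication by $h_i$. So if $U$ is the annihilator of $H$, then $\rank H = \dim(P_{n+d}/U)$ and $\rank \phi_i(H) = \dim((h_iP_n+U)/U)$. Thus \eqref{rank} implies \eqref{BL}.

We expand $\alpha$ in base $t$. For a vector $\by$ of any length put $\theta(\by) = \sum_j y_j t^{-j-1}$. The intervals
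\[
E(\bb) = \theta(\bb) + [0,t^{-n-d}), \qquad \bb \in \{0, \ldots, t-1\}^{n+d},
\]
partition $[0,1)$. In the sum $h_i(t)\theta(\bb) = \sum_{j,l} h_{i,l} b_j t^{l-j-1}$, the terms with $j < l$ are integers, and those with $0 \le j-l < n$ add up to $\theta(\phi_i\bb)$. Hence
\begin{equation} \label{digits}
\| h_i(t)\theta(\bb) - \theta(\phi_i\bb) \| \ll |\bb| t^{-n-1}.
\end{equation}
For a suitable constant $c$ we therefore have $|\phi_i\bb| \le ct$, and an integer translate of $h_i(t)E(\bb)$ lies in $K(\phi_i\bb)$, where $K(\by) = \theta(\by) + [-ct^{-n},ct^{-n}]$. Put
\[
G_i(\by) = \Big( X \int_{K(\by)} |F_i|^s \Big)^{1/s}
\]
if $|\by| \le ct$, and $G_i(\by) = 0$ otherwise. H\"older's inequality and a change of variable give
\[
\int_{E(\bb)} \prod_{i=1}^s |F_i(h_i(t)\alpha)| \d\alpha \ll (t^dX)^{-1} \prod_{i=1}^s G_i(\phi_i\bb).
\]

In view of \eqref{BL}, it remains to show that $\sum_\by G_i(\by)^w \ll [F_i]_w^w$. Since $w \le s$, we have
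\[
G_i(\by)^w \le \Big( \sum_J \sup_J |F_i|^s \Big)^{w/s} \le \sum_J \sup_J |F_i|^w,
\]
where $J$ runs over the cells meeting $K(\by)$. Cells have length at most $t^{-n}$, so the class of $J$ modulo $1$ confines $\theta(\by) \in t^{-n}\bZ$ to $O(1)$ classes modulo $1$. Each such class determines $y_{n-1}$ modulo $t$. Once $y_{n-1}$ is chosen it determines $y_{n-2}$ modulo $t$, and so on. Hence each class of cells arises $O(1)$ times as $\by$ ranges over $|\by| \le ct$, and the lemma follows.
\end{proof}

\begin{prop} \label{criterion}
If \eqref{rank} holds for some $w > u$, then
\[
\cN(B,t) = C\fG(t) + O\big( (t^n/B^k)^\eta + 1/t \big) \qquad (t^n \le B^k).
\]
\end{prop}

\begin{proof}
Use the dissection of \S \ref{CM} with $A = t^d$ and $Z = X/t^n$. The case of bounded $Z$ follows from Lemmas \ref{moments}, \ref{major} and \ref{BLlemma}, so let $Z$ be large.

Taking $U = \sum_i h_iP_n$ in \eqref{rank} shows that this space is all of $P_{n+d}$. So there are a positive integer $D$ and polynomials $g_{ij} \in \bZ[z] \cap P_n$ with
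\[
Dz^j = \sum_{i=1}^s g_{ij}h_i \qquad (0 \le j < n+d).
\]
Suppose that $h_i(t)\alpha \in \fN(Q)$ for all $i$, say $\|q_ih_i(t)\alpha\| \le Q/X$ with $q_i \le Q$. For $q = Dq_1 \cdots q_s$ we have
\[
\|qt^j\alpha\| \ll t^{n-1}Q^s/X = Q^s/(tZ) \qquad (0 \le j < n+d).
\]
In particular $\|qt^j\alpha\| < 1/(2t)$, so $\|qt^{j+1}\alpha\| = t\|qt^j\alpha\|$. Therefore
\[
\|q\alpha\| = t^{1-n-d} \|qt^{n+d-1}\alpha\| \ll Q^s/(AX).
\]
As $q \ll Q^s$ and $R = Q^{s+1}$, we conclude that $\alpha \in \fM$. The bound \eqref{minor} now follows from Lemmas \ref{moments} and \ref{BLlemma}. Lemma \ref{major} and \eqref{integral} complete the proof.
\end{proof}

Under the hypotheses of Theorem \ref{threshold}, any $r$ of the spaces $h_iP_\mu$ span $P_{\mu+d}$. So, for $n = \mu$, any $r$ of the terms on the left of \eqref{rank} add up to at least $\dim(P_{n+d}/U)$. Averaging gives \eqref{rank} with $w = s/r > u$, and this proves \eqref{ThresholdEq}.

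\begin{proof}[Proof of Theorem \ref{generic}]
Put $w = \lfloor u \rfloor + 1$, and consider the linear map
\[
\Theta : P_n^s \to P_{n+d}^w, \qquad (g_1, \ldots, g_s) \mapsto \Big( \sum_{i=1}^s i^l g_ih_i \Big)_{0 \le l < w}.
\]
The induced map to $(P_{n+d}/U)^w$ factors through $\bigoplus_i (h_iP_n+U)/U$. Hence \eqref{rank} holds if $\Theta$ is surjective, and Proposition \ref{criterion} then applies. Surjectivity is a Zariski open condition on the coefficients of the $h_i$. We need only exhibit one tuple of polynomials, coprime or not, which satisfies it.

Let $\Omega = \{1, \ldots, n+d\}$, and let $\Omega_i \subseteq \Omega$ consist of the residues of $(i-1)n+1, \ldots, in$ modulo $n+d$. Every point of $\Omega$ lies in at least $\lfloor sn/(n+d) \rfloor \ge w$ of the $\Omega_i$. Take $h_i = \prod_{j \in \Omega \setminus \Omega_i} (z-j)$. Evaluation identifies $P_{n+d}$ with the functions on $\Omega$, and $h_iP_n$ with the functions supported on $\Omega_i$. Surjectivity can thus be checked one point of $\Omega$ at a time, where it follows from the non-vanishing of a Vandermonde determinant.
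\end{proof}

The factors $1+d/n$ and $1+1/m$ are the best that \eqref{transfer} can provide. Let $t^n \le X \le t^{n+1}$ and $M = t^{n+1}/X$. For a large constant $c$, let $F$ be the indicator function of the points lying within $c/X$, modulo $1$, of some $\theta(\by)$ with $\by \in \bZ^n$ and $|\by| \le cM$. Then $[F]_w^w \ll M^n$. By \eqref{digits}, we have $F(h_i(t)\alpha) = 1$ for all $i$ whenever $0 \le b_j < M$ for all $j$ and $0 \le \alpha - \theta(\bb) < (t^dX)^{-1}$. So \eqref{transfer} would give $M^{n+d} \ll M^{ns/w}$, which forces $s \ge (1+d/n)w$ as soon as $X = o(t^{n+1})$. Taking the $h_i$ to be linear in $z^d$, and using $t^d$ as the base, gives the corresponding statement for $1+1/m$.

\section{The singular series}
\label{SS}

The function $t \mapsto \fG(\bh(t),q)$ has period $q$. As in \cite[\S 3]{Chow}, the bound \eqref{terms} therefore gives
\[
T^{-1} \sum_{t \le T} \fG(t) - \fG \ll \sum_{q=1}^\infty q^{-1-1/k} \min(1,q/T) \ll T^{-1/k}.
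\]
Averaging \eqref{AF} over $t \le T$ now proves Theorem \ref{average}. We shall also need a uniform lower bound.

\begin{lemma} \label{positive}
Assume \eqref{coeffs}. If $s \ge k^2+2$, or if $s \ge 4k+1$ and the $a_i$ are pairwise coprime, then $\fG(\ba) \gg 1$.
\end{lemma}

\begin{proof}
The singular series is the product of the $p$-adic densities of zeros \cite[Chapter 8]{Dav}. These are $1 + O(p^{-1-1/k})$ by \eqref{terms}, so we may restrict attention to bounded $p$. By Hensel's lemma, it is enough to find a zero $\bx \in \bZ_p^s$ at which some $a_ix_i$ has bounded valuation. Set to zero a variable whose coefficient has the largest valuation. The other coefficients have bounded valuation, by \eqref{coeffs}. Davenport and Lewis \cite{DL} proved that a diagonal form in at least $k^2+1$ variables has a primitive $p$-adic zero, which settles the first case.

In the second case we may suppose that $p \nmid a_1 \cdots a_{4k}$. Let $p^\nu \| k$, and put $\gamma = \nu+1$ for odd $p$ and $\gamma = \nu+2$ for $p=2$. At least $p^\gamma/(4k)$ of the units modulo $p^\gamma$ are $k$th powers. By the Cauchy--Davenport--Chowla theorem \cite[Lemma 2.14]{Vau}, the sums $a_1x_1^k + \ldots + a_{4k}x_{4k}^k$ with $p \nmid x_1$ cover every class modulo $p^\gamma$, including $0$. A unit which is a $k$th power modulo $p^\gamma$ is a $k$th power in $\bZ_p$, so we obtain the required zero by adjusting $x_1$.
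\end{proof}

\section{Beyond the threshold}
\label{beyond}

We now complete the proof of Theorem \ref{threshold}. When $B^k$ is a small multiple of $t^\mu$, the solutions of \eqref{start} satisfy further equations, and we shall see that this changes the way in which their number scales with $B$.

Choose a basis $g_1, \ldots, g_r$ for the $\bZ$-module generated by the $h_i$, and write $h_i = \bc_i \cdot \bg$ with $\bc_i \in \bZ^r$. Let $W(\by)$ count the integer vectors $\bx \in [-B,B]^s$ with $\sum_i x_i^k \bc_i = \by$. Then $W$ is supported on a Euclidean ball about the origin of radius $cX$, for some constant $c$, and
\begin{equation} \label{lattice}
N(B,t) = \sum_{\by \in \Lambda} W(\by), \qquad \Lambda = \{ \by \in \bZ^r : \by \cdot \bg(t) = 0 \}.
\end{equation}

\begin{lemma} \label{system}
For each fixed $Q \ge 1$ there are a function $\fS_Q$ on $\bZ^r$, periodic in each coordinate, and a continuous function $J_Q$ on $\bR^r$, such that
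\[
W(\by) = B^sX^{-r} \big( \fS_Q(\by) J_Q(\by/X) + O(Q^{-\eta}) + o(1) \big)
\]
uniformly in $\by$ as $B \to \infty$. The implied constant is independent of $Q$.
\end{lemma}

\begin{proof}
This is the usual treatment of systems; compare \cite{RY}. We have
\[
W(\by) = \int_{[0,1]^r} e(-\balp \cdot \by) \prod_{i=1}^s f(\bc_i \cdot \balp) \d\balp.
\]
Any $r$ of the forms $\bc_i \cdot \balp$ define a measure-preserving map of $(\bR/\bZ)^r$. H\"older's inequality, applied to the $s$ translates of $\{1,\ldots,r\}$ modulo $s$, therefore gives
\[
\int_{[0,1]^r} \prod_{i=1}^s |F_i(\bc_i \cdot \balp)| \d\balp \le \prod_{i=1}^s \Big( \int_0^1 |F_i|^{s/r} \Big)^{r/s} \le X^{-r} \prod_{i=1}^s [F_i]_{s/r}.
\]
If every $\bc_i \cdot \balp$ lies in $\fN(Q)$, then by Cramer's rule $\balp$ lies in a box of side $O(Q/X)$ centred at a rational point of denominator $O(Q^r)$. By Lemma \ref{moments}, the complement of these boxes contributes $O(B^sX^{-r}Q^{-\eta})$. The boxes are disjoint for large $B$, and at the point $\balp = \bb/q + \boldsymbol\xi/X$ of one of them we have
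\[
f(\bc_i \cdot \balp) = Bq^{-1}S(q,\bc_i \cdot \bb) v(\bc_i \cdot \boldsymbol\xi) + o(B).
\]
The lemma follows, with $\fS_Q$ and $J_Q$ the truncated singular series and singular integral.
\end{proof}

Next we describe $\Lambda$. The $g_j$ have no common factor in $\bQ[z]$, and their largest degree is $d$. By the theory of minimal bases \cite{For}, the module $\{ \bp \in \bQ[z]^r : \bp \cdot \bg = 0 \}$ has a basis $\bp_1, \ldots, \bp_{r-1} \in \bZ[z]^r$ whose leading coefficient vectors are linearly independent, and whose degrees $\mu_j$ add up to $d$. The kernel of the map $\bp \mapsto \bp \cdot \bg$ on $P_n^r$ thus has dimension $\sum_j \max(n-\mu_j,0)$, and so its image $\sum_i h_iP_n$ has dimension $n + \sum_j \min(n,\mu_j)$. It follows that $\mu = \max \mu_j$. Let $\nu \ge 1$ be the number of $j$ with $\mu_j = \mu$.

Let $t \to \infty$. The vectors $t^{-\mu_j}\bp_j(t)$ have linearly independent limits, so the $\bp_j(t)$ generate a sublattice of $\Lambda$ of determinant $\asymp t^d$. The highest common factor of the $g_j(t)$ is bounded, so $\det \Lambda \asymp t^d$, and this sublattice has bounded index. Every $\by \in \Lambda$ can therefore be written as $\sum_j \kappa_j \bp_j(t)$, where the $\kappa_j$ are rationals of bounded denominator, and
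\[
|\by| \asymp \max_j |\kappa_j| t^{\mu_j}.
\]

Now take $X = B^k = \rho t^\mu$, where $\rho > 0$ is fixed and sufficiently small. If $\by \in \Lambda$ and $|\by| \le cX$, then $\kappa_j = 0$ whenever $\mu_j = \mu$. These conditions define a sublattice $\Lambda'$ of rank $r-1-\nu$, which depends on $t$ but not on $\rho$. It has determinant $\asymp t^{d-\nu\mu}$, where the zero lattice has determinant $1$, and it has a fundamental domain of diameter $O(t^{\mu-1}) = o(X)$.

Insert Lemma \ref{system} into \eqref{lattice}, summing over the points of $\Lambda'$ in the ball of radius $cX$. After splitting into cosets on which $\fS_Q$ is constant, we are left with Riemann sums of mesh $o(1)$. Hence
\[
\cN(B,t) = \frac{t^d}{X^\nu \det \Lambda'} \big( \sigma_Q(t) + O(Q^{-\eta}) + o(1) \big).
\]
Here $\sigma_Q(t)$ is the mean of $\fS_Q$ on $\Lambda'$, multiplied by the integral of $J_Q$ over the ball of radius $c$ in the real span of $\Lambda'$. It does not depend on $\rho$, and the factor in front is $\asymp \rho^{-\nu}$. We apply this formula with $\rho$ and with $2^{-k}\rho$. Since $Q$ may be taken arbitrarily large, we find that
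\[
\cN(B/2,t) = 2^{k\nu} \cN(B,t) + o(1).
\]
If \eqref{AF} held for some $\delta > k/\mu$, then $\cN(B/2,t)$ and $\cN(B,t)$ would both equal $C\fG(t) + o(1)$, and so $\fG(t) \to 0$. This contradicts Lemma \ref{positive}, because $s > 2u \ge k^2+2$. Theorem \ref{threshold} is proved.

\section{Fewer variables}
\label{fewer}

We quote the following from \cite[Lemma 2.1, Lemma 5.1 and (6.3)]{Davidson}. For $k \ge 21$ there are an even integer $w_0 < 6.873k - 1$, a constant $c_0 > 0$, and sets of integers $\cA = \cA(B) \subseteq [1,B]$, such that
\[
\int_0^1 \Big| \sum_{x \in \cA} e(\beta x^k) \Big|^{w_0} \d\beta \ll B^{w_0-k}
\]
and, uniformly for bounded $q$ and $\xi$ as $B \to \infty$,
\[
\sum_{x \in \cA} e\big( (b/q+\xi/X)x^k \big) = c_0Bq^{-1}S(q,b) \int_0^1 e(\xi y^k) \d y + o(B).
\]
Let $g(\beta)$ be the sum of $e(\beta x^k)$ over $x \in \cA \cup (-\cA)$. Then $[g]_w \ll B$ for $w \ge w_0$, by \eqref{MZ}, and
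\begin{equation} \label{gapprox}
g(b/q+\xi/X) = c_0Bq^{-1}S(q,b)v(\xi) + o(B).
\end{equation}

Assume \eqref{coeffs}, let $s \ge 14k$, and let $X/A \to \infty$. We have
\[
N_\ba(B) \ge \int_0^1 f(a_1\alpha) f(a_2\alpha) g(a_3\alpha) \cdots g(a_s\alpha) \d\alpha.
\]
Use the dissection of \S \ref{CM} with $Z$ large and fixed. On $\fm$, Lemmas \ref{moments} and \ref{detect} give $f(a_1\alpha)f(a_2\alpha) \ll B^2Z^{-\eta}$. Since $(s-2)/2 \ge w_0$, Lemma \ref{LWlemma} with $m=1$ gives
\[
\int_0^1 |g(a_3\alpha) \cdots g(a_s\alpha)| \d\alpha \ll A^{-1}B^{s-2-k}.
\]
On $\fM$ we insert \eqref{gapprox} into the proof of Lemma \ref{major}. Since $Z$ may be taken arbitrarily large, we obtain
\begin{equation} \label{lower}
N_\ba(B) \ge B^{s-k} \big( c_0^{s-2}\fG(\ba)I(\ba) + o(A^{-1}) \big).
\end{equation}

Together with \eqref{integral}, this proves Theorem \ref{linear}(i). In the setting of part (ii), the vector $\ba/A$ lies in a compact set on which $I$ is continuous and positive \cite[Chapter 8]{Dav}, so $I(\ba) \gg A^{-1}$. Also $\fG(\ba) \gg 1$ by Lemma \ref{positive}. Thus \eqref{lower} gives $N_\ba(B) > 1$ once $B^k/A$ exceeds a suitable constant, and Theorem \ref{linear} follows.

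If one prefers to rely only on published work, then $\cA$ may be taken to be a set of smooth numbers. For $k \ge 5$ the two quoted estimates then hold with $w_0 = \lceil k(\log k + 4.20032) \rceil$, by \cite{BW} and \cite[\S\S 2--3]{RY}. The same proof gives both conclusions of Theorem \ref{linear} for $s \ge 2w_0+2$.

\end{document}
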